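# Optimal rates for the extreme value index when a related variable guides the sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators of the extreme value index converge slowly, because few observations fall in the tail. Suppose that a related variable is observed on $N$ units and that the variable of interest can be measured on only $n$ of them. Existing methods take these $n$ units as given and, under tail dependence, reduce the variance by a constant factor. We show that the rate of convergence cannot be improved in this way, and we determine what is possible when the related variable is used to select the units. Under tail dependence we find the exact minimax rate. A vanishing fraction of the units gives the same rate as the complete sample, and for large $N$ the rate is faster than $n^{-1/2}$. For arbitrary dependence we give the minimax rate, up to logarithmic factors, as an explicit functional of the copula. A single design based on ranks attains it, and the lower bound covers all sequential designs. The gain is polynomial even for some tail independent models, including the Gaussian copula with positive correlation. Under a unimodality condition the threshold can be chosen from the data. We also obtain the optimal rates for high quantiles.

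Keywords: Active sampling, Heavy tail, Minimax rate, Tail dependence, Tail independence

## 1 Introduction

The extreme value index $\gamma>0$ of a heavy-tailed variable $X$ governs extrapolation beyond the data; see de Haan and Ferreira (2006). Suppose that the quantile at tail probability $t$ differs from a power of $t$ by a relative error of order $t^\kappa$. From $n$ observations the Hill (1975) estimator then converges at the rate $n^{-\kappa/(1+2\kappa)}$, and Hall and Welsh (1984) showed that no estimator does better. For $\kappa=1/2$ this rate is only $n^{-1/4}$.

Ahmed and Einmahl (2019) proposed to borrow information from a related variable $Y$, observed on the same $n$ units and on $m$ further ones. Their estimator has a smaller asymptotic variance than Hill's. Ahmed, Einmahl and Zhou (2025) extended the approach beyond heavy tails and to extreme quantiles, and Bocquet-Nouaille, Morio and Bobbia (2025) gave a version based on control variates. In these papers the gain is a constant factor and comes from tail dependence. Two questions remain. Can a related variable improve the *rate*? Can it help under tail *independence*?

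The answers depend on how the $n$ units are chosen. If they are fixed in advance, we show that the Hall–Welsh rate remains optimal for every $m$. Often, however, the $N=n+m$ values of $Y$ are available first. One can then decide for which past events to reconstruct the loss, or on which inputs to run an expensive simulator. With this freedom the answer to both questions is yes:

* Under tail dependence, $N^{2\kappa/(1+2\kappa)}$ selected measurements give the same rate as all $N$. For large $N$ the optimal rate is $1/(\sqrt n\log N)$, whatever $\kappa$ is.
* For any dependence structure, the optimal rate is determined up to logarithms by the probabilities that $X$ is large while $Y$ is not. One design is optimal, in this sense, for all of them.
* For the Gaussian copula with correlation $r>0$, when $\kappa\ge1/8$ and $N$ is large, the exponent $\kappa/(2\kappa+1)$ improves to $\kappa/\{2\kappa+2(1-r^2)/(2-r^2)\}$.

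Selecting units through a cheap variable is not itself new. Bertail, Chautru and Clémençon (2015) study a Hill estimator with Horvitz–Thompson weights for survey data. Kim, O'Connor, Pipiras and Sapsis (2024) estimate the density and tails of a high-fidelity output by importance sampling of a low-fidelity output, retaining all its extremes. Zrnic and Candès (2024) treat selection for M-estimation, and Castro and Nowak (2008) compare active and passive rates in classification. We are not aware of earlier optimal rates for tail estimation with selected units.

Section 2 treats the tail dependent case and Section 3 the general case. Section 4 computes the rates for several copulas, and Section 5 applies the results to high quantiles. The proofs are in Section 6.

## 2 Main results: the tail dependent case

Let $(X_1,Y_1),\dots,(X_N,Y_N)$ be independent copies of $(X,Y)$, whose distribution function $F$ has continuous marginals $F_1,F_2$. Put
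$$U=1-F_1(X),\qquad V=1-F_2(Y),\qquad Q(t)=F_1^{-1}(1-t),$$
so that $X=Q(U)$ almost surely. Fix $\kappa,A>0$ and $0<\gamma_-<\gamma_+$. We assume that, for some $\gamma\in[\gamma_-,\gamma_+]$ and $c_0\in\mathbb R$,
$$|\log Q(t)-c_0+\gamma\log t|\le At^\kappa,\qquad 0<t\le 1/2. \tag{1}$$
This is a uniform second order condition, with second order parameter $-\kappa$. We make no assumption on the tail of $F_2$.

A *procedure* sees $Y_1,\dots,Y_N$, reveals $X_i$ for at most $n\le N$ units, and returns an estimate. We call these units *labelled*. Each choice may depend on all the $Y_i$, on the labels already seen, and on an independent randomization. A procedure is *passive* if it labels units $1,\dots,n$, as in Ahmed and Einmahl (2019). The minimax error over a class $\mathcal F$ is
$$\mathcal E(\mathcal F)=\inf\Big\{z>0:\ \text{some procedure has }\sup_{F\in\mathcal F}\mathbb P(|\hat\gamma-\gamma|>z)\le\tfrac14\Big\},$$
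and $\mathcal E_0(\mathcal F)$ is the same quantity for passive procedures.

The constants $c,C>0$, the constants in $\asymp$, and the meaning of "$n$ large" depend only on $\kappa,A,\gamma_\pm$ and on the parameters $\chi,q,L$ introduced below.

Fix $\chi\in(0,1)$. Let $\mathcal T$ be the class of all $F$ that satisfy (1) and have a tail copula $R(x,y)=\lim_{t\downarrow0}t^{-1}\mathbb P(U\le tx,V\le ty)$ with
$$R(1,1)\ge\chi,\qquad |t^{-1}\mathbb P(U\le tx,V\le t)-R(x,1)|\le At^\kappa\quad(0\le x\le1,\ 0<t\le1/2). \tag{2}$$
The second requirement is of the type commonly used for estimating $R$; cf. Einmahl, Krajina and Segers (2012).

Split the units into two groups of size $\lfloor N/2\rfloor$, and take integers $k\le n/2$ and $K\ge 2k$. In the first group, label the $k$ units with the largest $Y$. In the second, label $k$ units drawn at random from the $K$ with the largest $Y$. Put $\tau=\chi/2$, let $X'$ and $X''$ be the $\lceil\tau k\rceil$-th largest labels in the two groups, and define
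$$\tilde\gamma=\frac{\log X'-\log X''}{\log(K/k)}.$$
(Here and below an estimator is set to 0 if a logarithm is undefined.) Let $x_\tau$ solve $R(x_\tau,1)=\tau$.

**Proposition 2.1.** *If $k\to\infty$ and $K/N\to0$, then, uniformly over $\mathcal T$,*
$$\tilde\gamma-\gamma=O_P\Big(\frac{k^{-1/2}+(K/N)^\kappa}{\log(K/k)}\Big).$$
*Suppose also that $\sqrt k(K/N)^\kappa\to0$, that $k/K\to\nu$, and that $F\in\mathcal T$ is fixed and $R(\cdot,1)$ has a derivative $R'$ at $x_\tau$. Then*
$$\sqrt k\,\log(K/k)\,(\tilde\gamma-\gamma)\xrightarrow{d}\mathcal N\Big(0,\ \gamma^2\Big[1+\nu+\frac{2\tau(1-\tau)}{(x_\tau R')^2}\Big]\Big).$$

With a suitable choice of $k$ and $K$, no procedure has a better rate.

**Theorem 2.1.** *Put $k_*=\min\{n,N^{2\kappa/(1+2\kappa)}\}$. For $n$ large and all $N\ge n$,*
$$\mathcal E(\mathcal T)\asymp\frac{1}{\sqrt{k_*}\,\log\big(eN/k_*^{1+1/(2\kappa)}\big)},\qquad \mathcal E_0(\mathcal T)\asymp n^{-\kappa/(1+2\kappa)}.$$
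*The first rate is attained by $\tilde\gamma$ with $k=\lfloor k_*/4\rfloor$ and $K=\lceil Nk_*^{-1/(2\kappa)}\rceil$.*

**Remark 1** If $n\ge N^{2\kappa/(1+2\kappa)}$, the rate is $N^{-\kappa/(1+2\kappa)}$, which is that of the completely labelled sample. If $N\ge n^{1+1/\kappa}$, it is $1/(\sqrt n\log N)$. In the latter case $k=\lfloor n/2\rfloor$ and $K=\lceil\sqrt{kN}\rceil$ also attain it, and these choices do not involve $\kappa$. The strength of the tail dependence affects only the constants.

## 3 Main results: the general case

We now drop (2) and allow any copula. From here on $n\le N\le n^q$ for a fixed $q\ge1$.

An *envelope* is a function $D(t,s)\in[0,t]$ on $(0,1/2]\times(0,1]$ that is nondecreasing in $t$, nonincreasing in $s$, and equal to $t$ for $s<4t$. Let $\mathcal G=\mathcal G(\kappa,D)$ be the class of all $F$ that satisfy (1) and
$$\mathbb P(U\le t,\ V>s)\le D(t,s)\quad\text{for all }t,s. \tag{3}$$
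Every $F$ has a smallest envelope $D_F$, which equals the left side of (3) for $s\ge4t$. With $D=D_F$, condition (3) says that the copula is at least as concordant as that of $F$ in the region $s\ge4t$. Define
$$\sigma(t)=\frac1{\sqrt{Nt}}+\frac1t\sup_{0<s\le1}\min\Big\{D(t,s),\sqrt{\frac{sD(t,s)}n}\Big\},\qquad \varepsilon=\inf_{0<t\le1/2}\{t^\kappa+\sigma(t)\}. \tag{4}$$
The minimum has a simple interpretation. The large values of $X$ that occur with $V$ of order $s$ can be ignored, at the price of a bias $D(t,s)$. Alternatively their probability can be estimated from $n$ labels, with standard deviation of order $\sqrt{sD(t,s)/n}$. Directly from (4), for $n$ large,
$$\max\{n^{-1/2},N^{-\kappa/(1+2\kappa)}\}\le\varepsilon\le3n^{-\kappa/(1+2\kappa)}. \tag{5}$$

Our design spreads the labels evenly over the logarithm of the rank. Let $R_i$ be the rank of $Y_i$, counted from the largest. For $l=1,\dots,n$, let $B_l$ be the set of units with $N^{(l-1)/n}<R_i\le N^{l/n}$, and add the unit of rank 1 to $B_1$. From each nonempty $B_l$ label one unit $i_l$, uniformly and independently, and give it the Horvitz–Thompson (1952) weight $\omega_l=|B_l|/N$. Let $\hat x(t)$ be the largest label $x$ such that the labels that are at least $x$ have total weight at least $t$. Put
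$$\hat\gamma(t)=\frac{\log\hat x(t/2)-\log\hat x(t)}{\log2}.$$
The design depends on neither $D$ nor $\kappa$. Let $t_*$ be any level with $t_*^\kappa+\sigma(t_*)\le2\varepsilon$. The following is our main result.

**Theorem 3.1.** *For $n$ large and every envelope $D$,*
$$\frac{c\,\varepsilon}{\log^2n}\le\mathcal E(\mathcal G)\le C\varepsilon\log n,\qquad \mathcal E_0(\mathcal G)\asymp n^{-\kappa/(1+2\kappa)}.$$
*The upper bound for $\mathcal E(\mathcal G)$ is attained by $\hat\gamma(t_*/2)$.*

The constants do not depend on $D$, and $D$ need not be regular in any way. The theorem shows which feature of the dependence produces a polynomial gain.

**Corollary 3.1.** *Fix $F$, take $D=D_F$, and let $n\to\infty$.*

*(i) If, for some $a\in(0,1)$, $\mathbb P(V>t^a\mid U\le t)\le t^a$ for all small $t$, then $\varepsilon=O(n^{-\kappa/(1+2\kappa-a)}+N^{-\kappa/(1+2\kappa)})$.*

*(ii) If, for every $a>0$, $\mathbb P(V>t^a\mid U\le t)\ge t^a$ for all small $t$, then $\varepsilon=n^{-\kappa/(1+2\kappa)+o(1)}$.*

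The level $t_*$ depends on $D$ and $\kappa$. We replace it by a data-driven level, using the selection principle of Goldenshluger and Lepski (2011). For adaptive estimation of $\gamma$ from an ordinary sample, see Carpentier and Kim (2015) and Boucheron and Thomas (2015). Put
$$\hat\sigma_t=\frac{\log^2N}{t}\Big(\sum_l\omega_l^2\,1\{X_{i_l}\ge\hat x(t)\}\Big)^{1/2},\qquad \hat T=\{t=2^{-j}:j\ge2,\ \hat\sigma_t\le1\},$$
$$\hat b_t=\max_{t'\in\hat T,\ t'\le t}\big(|\hat\gamma(t)-\hat\gamma(t')|-\hat\sigma_t-\hat\sigma_{t'}\big)_+ .$$
Let $\hat t$ minimize $\hat b_t+\hat\sigma_t$ over the finite set $\hat T$, and take $\hat t=1/4$ if $\hat T$ is empty. The estimator $\hat\gamma(\hat t)$ involves no unknown quantity.

For $j\ge0$ write $I_j=(2^{-j-1},2^{-j}]$ and $p_j(t)=\mathbb P(U\le t,V\in I_j)$. We assume that, for some $L\ge1$,
$$p_j(t)\ge L^{-1}\min\{p_i(t),p_l(t)\}\qquad\text{for all }i<j<l,\ 0<t\le1. \tag{6}$$
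This says that, given $U\le t$, the distribution of $\log V$ is roughly unimodal.

**Theorem 3.2.** *For $n$ large, every envelope $D$, and every $F\in\mathcal G(\kappa,D)$ that satisfies (6),*
$$\mathbb P\big(|\hat\gamma(\hat t)-\gamma|>M\varepsilon\log^3n\big)\le C/M,\qquad 1\le M\le(\varepsilon\log^3n)^{-1}.$$

Some condition like (6) is needed, whatever procedure is used. Let $D_{\max}(t,s)=t$ and $D_{\min}(t,s)=t\,1\{s<4t\}$. For $N=n^3$, the classes $\mathcal G(1,D_{\max})$ and $\mathcal G(1/3,D_{\min})$ have $\varepsilon\asymp n^{-1/3}$ and $\varepsilon\asymp n^{-1/2}$, respectively.

**Proposition 3.1.** *For $N=n^3$ and $n$ large, $\mathcal E\big(\mathcal G(1,D_{\max})\cup\mathcal G(1/3,D_{\min})\big)\ge cn^{-1/4}$.*

**Remark 2** The upper bound of Theorem 3.1 is not restricted to heavy tails. Replace (1) by $Q(t)=c_0+c_1\{(t^{-\gamma}-1)/\gamma+O(t^{\kappa-\gamma})\}$, with $c_1>0$ and $\gamma$ real. Inequality (11) below does not involve the marginal distribution. It shows that the Pickands (1975) estimator built from $\hat x(t_*/2)$, $\hat x(t_*/4)$ and $\hat x(t_*/8)$ has error $O_P(\varepsilon\log n)$.

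**Remark 3** If there are several related variables, $Y$ can be any fixed real function of them with a continuous distribution. Optimality then refers to procedures that use this function. We do not know the exact logarithmic factor in Theorem 3.1, and the factor $\log^2N$ in $\hat\sigma_t$ has not been tuned for finite samples.

## 4 Examples

We compute $\varepsilon$ for $D=D_F$. Only the copula of $F$ matters. In each example the second term of $\sigma(t)$ is nonincreasing in $t$, to the precision stated. To the same precision, therefore,
$$\varepsilon\approx N^{-\kappa/(1+2\kappa)}+n^{-\alpha},$$
where $n^{-\alpha}$ is the value of (4) without the term $(Nt)^{-1/2}$.

*Logistic and Cauchy copulas.* These are the models simulated by Ahmed and Einmahl (2019). The logistic copula is that of $\exp\{-(x^{-1/\theta}+y^{-1/\theta})^\theta\}$, with $0<\theta<1$. The Cauchy density on the positive quadrant is of order $(1+x+y)^{-3}$. In both cases direct calculation gives, with constants depending on the copula,
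$$p_j(t)\asymp2^{-j}\min(1,2^jt)^{1+a},$$
where $a=1/\theta-1$ and $a=1$, respectively. Hence (6) holds, and $D(t,s)\asymp t(t/s)^a$ for $4t\le s\le1/2$.

With $w=s/t$, the second term of $\sigma(t)$ is of order
$$\sup_{1\le w\le1/t}\min\{w^{-a},\,n^{-1/2}w^{(1-a)/2}\}.$$
This is of order $n^{-1/2}$ if $a\ge1$, and of order $\min\{n^{-a/(1+a)},(nt^{1-a})^{-1/2}\}$ if $a<1$. Thus $\alpha=1/2$ for the Cauchy copula and for $\theta\le1/2$, whereas
$$\alpha=\max\Big\{1-\theta,\ \frac{\kappa}{2\kappa+2-1/\theta}\Big\}\qquad\text{for }\theta>1/2.$$
In the last case Theorem 2.1 gives a better rate, because it exploits the regularity (2) of the joint tail.

*Gaussian copula, $0<r<1$.* This copula is tail independent. For $t=n^{-x}$ and $s=n^{-y}\le1/2$, with $x,y$ bounded, the usual Gaussian tail estimate gives
$$D(t,s)=n^{-x-d+o(1)},\qquad d=\frac{(r\sqrt x-\sqrt y)_+^2}{1-r^2}.$$
So the second term of $\sigma(t)$ is at most $n^{-\alpha+o(1)}$ exactly when $y+d\ge x-1+2\alpha$ for all $y\ge 0$ with $d<\alpha$.

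The function $y+d$ is convex in $\sqrt y$. Its minimum is $r^2x/(2-r^2)$, and at the minimizer $d=\kappa_0x$, where
$$\kappa_0=r^2(1-r^2)/(2-r^2)^2\le1/8 .$$
If $\alpha\ge\kappa_0x$, the condition therefore reads $2\alpha+2x(1-r^2)/(2-r^2)\le1$. Otherwise the constrained infimum is at $d=\alpha$, and the condition reads $\sqrt{(1-r^2)x}+r\sqrt\alpha\le1$. The condition becomes stronger as $x$ grows, so the best choice is $x=\alpha/\kappa$. Up to factors $n^{o(1)}$ in the rate, we obtain
$$\alpha=\frac{\kappa}{2\kappa+2(1-r^2)/(2-r^2)}\quad(\kappa\ge\kappa_0),\qquad \alpha=\frac{\kappa}{(\sqrt{1-r^2}+r\sqrt\kappa)^2}\quad(\kappa<\kappa_0).$$

Condition (6) holds with $L=1$. Indeed, $v\,\mathbb P(U\le t\mid V=v)$ is a product of two log-concave functions of the normal score of $v$, so it is unimodal in $\log v$. The $p_j(t)$ are its integrals with respect to $\log v$ over consecutive intervals of equal length.

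| $\kappa$ | passive | Gaussian $r=0.5$ | Gaussian $r=0.8$ | Gaussian $r=0.95$ | logistic $\theta=0.7$ | Cauchy; logistic $\theta\le0.5$ |
|---|---|---|---|---|---|---|
| 1/4 | 0.167 | 0.184 | 0.243 | 0.369 | 0.300 | 0.500 |
| 1/2 | 0.250 | 0.269 | 0.327 | 0.425 | 0.318 | 0.500 |
| 1 | 0.333 | 0.350 | 0.395 | 0.459 | 0.389 | 0.500 |

Table 1: The passive exponent $\kappa/(1+2\kappa)$ and the exponent $\alpha$ for selected units.

*Inverted logistic copula.* Here $\mathbb P(V\le t^a\mid U\le t)=t^{(1+a^{1/\theta})^\theta-1}\to0$ for every $a>0$. By Corollary 3.1(ii) there is no polynomial gain. Yet the coefficient of tail dependence of Ledford and Tawn (1996) is $2^{-\theta}>1/2$, as it can be for a Gaussian copula. That coefficient therefore does not decide whether a related variable improves the exponent.

## 5 Application

Consider a quantile $Q(p)$ with $p\le1/N$, so that even the completely labelled sample would require extrapolation. Following Weissman (1978), put
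$$\hat Q(p)=\hat x(t_*/2)\,\{t_*/(2p)\}^{\hat\gamma(t_*/2)}.$$
Define $\mathcal E^{(p)}$ and $\mathcal E^{(p)}_0$ like $\mathcal E$ and $\mathcal E_0$, with $\log Q(p)$ in place of $\gamma$.

**Corollary 5.1.** *For $n$ large, every envelope $D$ and every $p\le1/N$,*
$$\frac{c\,\varepsilon}{\log^2n}\le\frac{\mathcal E^{(p)}(\mathcal G)}{\log(1/p)}\le C\varepsilon\log n,\qquad \frac{\mathcal E_0^{(p)}(\mathcal G)}{\log(1/p)}\ge cn^{-\kappa/(1+2\kappa)}.$$
*The upper bound is attained by $\log\hat Q(p)$.*

Thus the gains of Table 1 carry over to the relative error of high quantiles.

## 6 Proofs

All lower bounds use the following sequential form of Le Cam's two-point method. The affinity of two densities $f_0,f_1$ is $\int\sqrt{f_0f_1}$.

**Lemma 6.1.** *Let $F^0,F^1$ have the same marginal for $Y$, and let $1-h(v)$ be the affinity of their conditional laws of $X$ given $V=v$. Put $H=\max_{|I|\le n}\sum_{i\in I}h(V_i)$, or $H=\sum_{i\le n}h(V_i)$ for passive procedures. If $\mathbb EH\le1/10$, then the minimax error for a functional $\vartheta$ over any class containing $F^0$ and $F^1$ is at least $|\vartheta(F^0)-\vartheta(F^1)|/2$.*

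**Proof** We may assume that exactly $n$ distinct units $i_1,\dots,i_n$ are labelled. Condition on the $Y_i$ and on the randomization, whose joint law is the same under both hypotheses. Given the earlier labels, the $l$-th label has the conditional law of $X$ given $V=V_{i_l}$. Write $f_0(\cdot\mid v),f_1(\cdot\mid v)$ for the densities of the two conditional laws with respect to their sum.

The conditional affinity of the two label sequences is the iterated integral of $\prod_l\sqrt{f_0f_1}(x_l\mid V_{i_l})$, where $i_l$ is a function of $x_1,\dots,x_{l-1}$. If $H<1$, this is the expectation of $\prod_l(1-h(V_{i_l}))$ when the labels are generated from the probability densities $\sqrt{f_0f_1}/(1-h)$. So the conditional affinity is always at least $1-H$.

The unconditional affinity is then at least $0.9$, and the total variation distance is at most $\sqrt{1-0.81}<1/2$. Hence no two disjoint events can have probability at least $3/4$, one under each hypothesis. $\Box$

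**Proof of Proposition 2.1** The function $R(\cdot,1)$ is concave, since $x+y-R(x,y)$ is convex (de Haan and Ferreira, 2006, Section 6.1.5). Also $R(x,1)\le x$ and $R(1,1)\ge2\tau$. Hence $x_\tau\in[\tau,1/2]$, and the chord from $x_\tau$ to 1 has slope at least $\tau$. By concavity,
$$|R(x,1)-\tau|\ge\tau|x-x_\tau|,\qquad0\le x\le1. \tag{7}$$

Consider one of the two groups, with $K'=k$ or $K'=K$. Let $v$ be the $(K'+1)$-th smallest $V_i$ in the group. It has a beta distribution, and $\sqrt{K'}\log(\lfloor N/2\rfloor v/K')$ is asymptotically standard normal.

Given $v$, the $k$ labelled units are a random sample from the law of $(U,V)$ given $V<v$. Let $z$ be the $\lceil\tau k\rceil$-th smallest value of $U/v$ among them. By (2), for $x\le 1$ and $v\le1/2$,
$$\mathbb P(z\le x\mid v)=\mathbb P\{\mathrm{Bin}(k,\pi)\ge\tau k\},\qquad|\pi-R(x,1)|\le Av^\kappa .$$
Chebyshev's inequality and (7) give $z-x_\tau=O_P(k^{-1/2}+(K/N)^\kappa)$, uniformly over $\mathcal T$. Under the additional assumptions, take $x=x_\tau+y/\sqrt k$. The central limit theorem then shows that $\sqrt k(z-x_\tau)$ is asymptotically $\mathcal N(0,\tau(1-\tau)/R'^2)$, conditionally on $v$. It is therefore asymptotically independent of $v$.

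By (1), the logarithm of the label used in $\tilde\gamma$ is
$$\log Q(vz)=c_0-\gamma\log v-\gamma\log z+O_P((K/N)^\kappa).$$
Subtracting this expression for the two independent groups proves both assertions. $\Box$

**Proof of Theorem 2.1** *Upper bounds.* For the stated $k$ and $K$ we have $(K/N)^\kappa\le Ck_*^{-1/2}$ and $K/k\ge4N/k_*^{1+1/(2\kappa)}\ge4$. So Proposition 2.1 gives the first upper bound.

For the passive bound take $k=\lfloor n^{2\kappa/(1+2\kappa)}\rfloor$. Use the logarithm of the ratio of the $k$-th and the $2k$-th largest label, divided by $\log2$. By (1) and the beta law of uniform order statistics, its error is $O_P(k^{-1/2}+(k/n)^\kappa)$. This uses only (1).

*Two distributions.* Let $\eta=\min\{\log2,\log(1/\chi)\}$. Let $Z$ have density $g^2$, where $g\ge0$ is Lipschitz on $\mathbb R$ and vanishes outside $[0,\eta]$. Let $V$ be uniform and independent of $Z$, and put $Y=1/V$ and $\xi=Z-\log V$. For small $t_0,\delta>0$ define $\phi(x)=x+\delta(x+\log t_0)_+$. Take
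$$X=e^{\gamma_-\xi}\ \text{ under }F^0,\qquad X=e^{\gamma_-\phi(\xi)}\ \text{ under }F^1 .$$

With $\mu=\mathbb Ee^Z\in[1,e^\eta]$ we have $\mathbb P(\xi>x)=\mu e^{-x}$ for $x\ge\eta$. Under both laws, therefore,
$$\{U\le t\}=\{V\le te^Z/\mu\},\qquad t\le1/2. \tag{8}$$
So (2) holds with zero remainder, with $R(x,y)=\mathbb E\min(xe^Z/\mu,y)$ and $R(1,1)\ge e^{-\eta}\ge\chi$. For $t\le1/2$, the quantile functions are given by $\log Q^0(t)=\gamma_-\log(\mu/t)$ and
$$\log Q^1(t)=\gamma_-\{(1+\delta)\log(\mu/t)+\delta\log t_0+\delta\log_+(t/(\mu t_0))\}.$$
The last term in braces is at most $\delta(t/t_0)^\kappa/\kappa$. Hence both laws belong to $\mathcal T$ if $\delta\le c_*t_0^\kappa$ with $c_*$ small. Their indices differ by $\gamma_-\delta$.

Given $V=v$, the square roots of the densities of $\xi$ and $\phi(\xi)$ are $g(x+\log v)$ and $g(\phi^{-1}(x)+\log v)\{(\phi^{-1})'(x)\}^{1/2}$. They coincide if $v>2t_0$. Their supports have total length at most $3\eta$, and on these supports $|\phi^{-1}(x)-x|\le\delta(1+\log_+(t_0/v))$. Also $1-\delta\le(\phi^{-1})'\le1$. Consequently
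$$h(v)\le C\delta^2(1+\log_+(t_0/v))^2\,1\{v\le2t_0\}.$$

*Passive procedures.* Take $t_0=n^{-1/(1+2\kappa)}$ and $\delta=c_*t_0^\kappa$. Then $\mathbb EH\le Cn\delta^2t_0=Cc_*^2$, and Lemma 6.1 applies for small $c_*$.

*General procedures.* Take $t_0=k_*^{-1/(2\kappa)}$, $\ell=\log(eNt_0/k_*)\ge1$ and $\delta=c_*/(\ell\sqrt{k_*})\le c_*t_0^\kappa$. We have $1+\log_+(t_0/v)\le\ell+\log_+(k_*/(Nv))$ and $\min(n,2Nt_0)\le2k_*$. Therefore
$$\mathbb EH\le C\delta^2\Big\{\ell^2\min(n,2Nt_0)+N\int_0^1\log_+^2\frac{k_*}{Nv}\,dv\Big\}\le C\delta^2\ell^2k_*=Cc_*^2 .$$
Lemma 6.1 completes the proof. $\Box$

We turn to the design of Section 3. Put $\lambda=N^{1/n}-1$, so that $\lambda\le2(\log N)/n<1$ for $n$ large. Let $\omega(i)$ be the weight $|B_l|/N$ of the block containing unit $i$. An interval $(a,(1+\lambda)a]$ contains between $\lambda a-1$ and $\lambda a+1$ integers, and the block of unit $i$ is nonempty. Hence
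$$(1+\lambda R_i)/6\le N\omega(i)\le1+\lambda R_i. \tag{9}$$
Define
$$\hat G(u)=\sum_l\omega_l1\{U_{i_l}\le u\},\qquad \hat S(u)=\sum_l\omega_l^21\{U_{i_l}\le u\},\qquad \hat U(t)=\min\{u:\hat G(u)\ge t\}.$$
Then $\hat x(t)=Q(\hat U(t))$ almost surely.

**Lemma 6.2.** *Under (3), for $u\le t\le1/2$,*
$$\mathbb E|\hat G(u)-u|+\mathbb E\,\hat S(u)^{1/2}\le Ct\sigma(t)\log n. \tag{10}$$

**Proof** Put $d=t\sigma(t)\ge\sqrt{t/N}$ and $s_*=\sup\{s:D(t,s)>d\}$, with $s_*=0$ if this set is empty. Then $\mathbb P(U\le t,V>s_*)\le d$. For $s<s_*$, definition (4) gives $D(t,s)\le\min(t,nd^2/s)$.

Since $\mathbb E(R_i\mid U_i,V_i)=1+(N-1)V_i$, (9) yields $\mathbb E(\omega(i)\mid U_i,V_i)\le2/N+\lambda V_i$. Let $\Sigma=\sum_l\omega_l^21\{U_{i_l}\le t,V_{i_l}\le s_*\}$. Then
$$\begin{aligned}\mathbb E\Sigma&=\mathbb E\big[\omega(1)1\{U_1\le t,V_1\le s_*\}\big]\le\frac{2t}N+\lambda\int_0^{s_*}D(t,s)\,ds\\&\le2d^2+\lambda nd^2(1+\log N)\le Cd^2\log^2n .\end{aligned}$$

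Split $\hat G(u)$ into the parts with $V\le s_*$ and $V>s_*$. Given all $N$ pairs, each part is a sum of independent terms, and its mean is the corresponding empirical proportion in the complete sample. The conditional variance of the first part has expectation at most $\mathbb E\Sigma$. The second part has expectation at most $d$. The complete-sample proportion of $\{U\le u\}$ has standard deviation at most $\sqrt{t/N}\le d$. Hence
$$\mathbb E|\hat G(u)-u|\le(\mathbb E\Sigma)^{1/2}+3d.$$
Finally, $\hat S(u)^{1/2}$ is at most $\Sigma^{1/2}$ plus the second part of $\hat G(u)$. $\Box$

**Proof of Theorem 3.1** The passive upper bound was proved above. By (8), the two laws used for the passive lower bound satisfy $V\le2t$ on $\{U\le t\}$. They therefore belong to $\mathcal G$ for every $D$, and that lower bound holds here too.

*Upper bound.* Let $u\in[t/8,t/2]$ and $0<\eta\le1/2$. If $|\hat U(u)/u-1|>\eta$, then $\hat G(u(1+\eta))<u$ or $\hat G(u(1-\eta))\ge u$. By (10) and Markov's inequality,
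$$\mathbb P(|\hat U(u)/u-1|>\eta)\le C\sigma(t)(\log n)/\eta. \tag{11}$$
Take $t=t_*$ and $\eta=M\varepsilon\log n$ for a large constant $M$. By (5), $\eta\le1/2$ for $n$ large. With probability at least $3/4$, (1) and (11) then give
$$|\log\hat x(u)-c_0+\gamma\log u|\le C\varepsilon\log n\qquad\text{for }u=t_*/2\text{ and }u=t_*/4. \tag{12}$$
This proves the upper bound.

*Lower bound.* Write $u_j=2^{-j}$ and $J=\lceil\log_2N\rceil$. Let $t_0=u_{j_0}$ be the largest dyadic level with $t_0^\kappa\le\varepsilon/2$, and put $t_1=u_{j_0+J}$. Then $t_0^\kappa\asymp\varepsilon$ and $Nt_1\le t_0$. By (5), $t_0\to0$ uniformly in $D$. By (4), $\sigma(t)\ge\varepsilon/2$ for all $t\le t_0$.

*Step 1: a range of $V$ for each level of $X$.* Fix $j$ with $j_0\le j<j_0+J$, and put $t=u_j/4$. Either $(Nt)^{-1/2}\ge\varepsilon/4$, or there is an $s_j$ such that
$$D(t,s_j)\ge\varepsilon u_j/16,\qquad s_jD(t,s_j)\ge n\varepsilon^2u_j^2/256 .$$
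We say that $j$ is of type A if the first alternative holds or if $s_j<2u_j$. In that case, using $D(t,s_j)\le u_j/4$,
$$\min(n,Nu_j)\,\varepsilon^2\le128, \tag{13}$$
and we set $i(j)=j$.

Otherwise $j$ is of type B. We then define $i(j)<j$ by $u_{i(j)}\le s_j<2u_{i(j)}$, and put $\mu_j=D(u_j/4,s_j)/J$. It follows that
$$\frac{\varepsilon u_j}{16J}\le\mu_j\le\frac{u_j}{4J},\qquad \mu_ju_{i(j)}\ge\frac{n\varepsilon^2u_j^2}{512J}. \tag{14}$$

*Step 2: the two distributions.* We construct a pair $(W,V)$ whose density is constant on each cell $I_j\times I_i$. For each $j$ of type B, put mass $\mu_j$ on $I_j\times I_{i(j)}$ and the same mass on $I_{i(j)}\times I_j$. By (14), the mass placed in row $l$, or in column $l$, is at most $\sum_{j\ge l}u_j/(4J)\le u_l/4=|I_l|/2$. Fill the diagonal cells so that $W$ and $V$ are uniform.

Put $\pi_j=\mathbb P(V\in I_{i(j)}\mid W\in I_j)$. For type A we have $\pi_j\ge1/2$, and for type B we have $\pi_j=2\mu_j/u_j$. In both cases $\pi_j\ge\varepsilon/(8J)$.

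Let $\delta=c_*\varepsilon/J^2$ with $c_*$ small, and define
$$\beta(w)=\tfrac32\{(t_0/w)^\delta-1\}\,1\{t_1<w\le t_0\}.$$
For $w\in I_j$ with $j_0\le j<j_0+J$ put $b(w,v)=\beta(w)1\{v\in I_{i(j)}\}/\pi_j$, and put $b=0$ elsewhere. Then
$$0\le\beta\le2\delta J,\qquad 0\le b\le16c_*\le1/2,\qquad \mathbb E(b(W,V)\mid W)=\beta(W).$$

Given $(W,V)$, let $Z$ be Bernoulli, with success probability $1/2$ under $F^0$ and $1/2+b(W,V)$ under $F^1$. Put $\xi=2^Z/W$ and $Y=1/V$. For $x\ge2$ the survival functions of $\xi$ under the two laws are
$$G_0(x)=\frac3{2x},\qquad G_1(x)=\frac3{2x}+\int_{1/x}^{2/x}\beta(w)\,dw .$$
For $2/t_0\le x\le1/t_1$ this gives
$$G_1(x)=c_1x^{\delta-1},\qquad c_1=\tfrac32t_0^\delta\int_1^2w^{-\delta}dw .$$
Define $T(x)=x$ for $x\le1/t_1$ and $T(x)=\{c_1/G_1(x)\}^{1/(1-\delta)}$ for $x>1/t_1$. This function is continuous and strictly increasing. Finally take
$$X=\xi^{\gamma_-}\ \text{ under }F^0,\qquad X=T(\xi)^{\gamma_-}\ \text{ under }F^1 .$$

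*Step 3: condition (1).* Under $F^0$ it holds with index $\gamma_-$ and zero remainder. Under $F^1$ we have $\mathbb P(T(\xi)>y)=c_1y^{\delta-1}$ for all $y\ge2/t_0$. For $2\le y\le2/t_0$, the probability $t=\mathbb P(T(\xi)>y)$ lies between $3/(2y)$ and $3(1+2\delta)/(2y)$. Hence
$$|\log t-\log(c_1y^{\delta-1})|\le C\delta\Big(1+\log\frac2{t_0y}\Big)\le C\delta(t_0y)^{-\kappa}\le Cc_*t^\kappa .$$
Since $Q(t)=y^{\gamma_-}$, condition (1) holds for small $c_*$, with index $\gamma_-/(1-\delta)$.

*Step 4: condition (3).* Under both laws $\xi\ge1/W$, so its survival function is at least $1/x$ at every $x\ge1$. Hence $U\ge1/\xi\ge W/2$.

Condition (3) is trivial for $s<4t$, so let $s\ge4t$. It suffices to bound $\mathbb P(W\le2t,V>s)$. On the diagonal cells and on the cells $I_{i(j)}\times I_j$ we have $V<2W$, so these contribute nothing. A cell $I_j\times I_{i(j)}$ of type B contributes only if $u_j/4<t$ and $s_j\ge u_{i(j)}>s$. By monotonicity of $D$, its mass $\mu_j$ is then at most $D(t,s)/J$. There are at most $J$ such cells. Thus $F^0,F^1\in\mathcal G$.

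*Step 5: the affinity.* On $\{W>2t_1\}$, $X$ is the same function of $(W,Z)$ under both laws. The Bernoulli laws with parameters $1/2$ and $1/2+b$ have affinity at least $1-2b^2$. Affinity cannot decrease under a common mapping, so
$$h(v)\le\mathbb P(W\le2t_1\mid V=v)+2\,\mathbb E(b^2\mid V=v),$$
where
$$\mathbb E(b^2\mid V=v)\le\sum_j1\{v\in I_{i(j)}\}\,\frac{4\delta^2J^2u_j}{u_{i(j)}\pi_j}.$$
Among any $n$ units, the number with $V\in I_{i(j)}$ is at most the minimum of $n$ and the number of such units in the whole sample. Therefore
$$\mathbb EH\le2Nt_1+8\delta^2J^2\sum_j\min(n,Nu_{i(j)})\frac{u_j}{u_{i(j)}\pi_j}.$$
By (13), a term of type A in this sum is at most $256/\varepsilon^2$. By (14), a term of type B is at most $nu_j^2/(2\mu_ju_{i(j)})\le256J/\varepsilon^2$. Hence
$$\mathbb EH\le2t_0+2048\,\delta^2J^4/\varepsilon^2=2t_0+2048\,c_*^2\le1/10$$
for $c_*$ small and $n$ large. Lemma 6.1 gives $\mathcal E(\mathcal G)\ge\gamma_-\delta/2$. $\Box$

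**Proof of Corollary 3.1** (i) Treating $s\le t^a$ and $s>t^a$ separately, we find $sD(t,s)\le t^{1+a}$ for small $t$ and all $s$. So $\sigma(t)\le(Nt)^{-1/2}+(nt^{1-a})^{-1/2}$. Now take $t=\max\{N^{-1/(1+2\kappa)},n^{-1/(1+2\kappa-a)}\}$.

(ii) By (5), $t_*\to0$ and $t_*\ge1/N$ for $n$ large. Taking $s=t_*^a$ in (4) gives $\sigma(t_*)\ge N^{-a}\min\{1,(nt_*)^{-1/2}\}$. Hence $2\varepsilon\ge n^{-qa}n^{-\kappa/(1+2\kappa)}$ for every $a>0$ and all large $n$. The matching upper bound is in (5). $\Box$

**Proof of Theorem 3.2** Let $J=\lceil\log_2N\rceil$. In this proof we redefine $I_J=(0,2^{-J}]$, change $p_J$ accordingly, and use only $0\le j\le J$. Put $w_j=1/N+\lambda2^{-j}$, and let $\hat p_j(u)$ be the part of $\hat G(u)$ with $V\in I_j$.

*Step 1: concentration.* Given $V_i$, the variable $R_i-1$ is binomial. By Bernstein's inequality, with probability at least $1-1/N$,
$$NV_i/2-CJ\le R_i\le2NV_i+CJ\quad\text{for all }i.$$
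Since $\lambda J\le1$ for $n$ large, (9) then gives $\omega(i)\asymp w_j$ whenever $V_i\in I_j$.

Now apply Bernstein's inequality twice. First apply it to the complete-sample proportion of $\{U\le u,V\in I_j\}$, whose terms are at most $1/N\le w_j$. Then apply it, given the complete sample, to $\hat p_j(u)$, whose independent terms are at most $Cw_j$. Take a union bound over $j$ and over at most $N+2$ values of $u$, between which $p_j$ increases by at most $1/N$. By monotonicity in $u$, with probability at least $1-C/N$,
$$|\hat p_j(u)-p_j(u)|\le C\big\{\sqrt{Jw_jp_j(u)}+Jw_j\big\},\qquad \hat S(u)\ge c\,w_j\hat p_j(u),\qquad\text{for all }j,u. \tag{15}$$
We work on this event in Steps 2 and 3.

*Step 2: a bound in terms of observed quantities.* Fix $u$ with $\hat S(u)>0$, drop it from the notation, and put $\zeta=(J\hat S)^{1/2}\ge1/N$. Call $j$ *visible* if $p_j\ge C_1Jw_j$, where $C_1>1$ is so large that (15) then implies $\hat p_j\ge p_j/2$. From (15) we obtain:

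* If $j$ is visible, then $|\hat p_j-p_j|\le C\zeta$ and $Jw_j\le C\zeta$.
* If $j$ is not visible, then $\hat p_j\le CJw_j$, and hence $\hat p_j\le C(Jw_j\hat p_j)^{1/2}\le C\zeta$.

The index $J$ is not visible, and $p_J\le1/N\le\zeta$. Let $j<J$ be invisible and let $j'$ be visible. Between them, with $j$ included, there is an invisible index $j''$ that is adjacent to a visible one. Adjacent values of $w_j$ differ by at most a factor 2, so (6) gives
$$\min(p_j,p_{j'})\le Lp_{j''}\le LC_1Jw_{j''}\le C\zeta .$$
Thus either all invisible $p_j$ are at most $C\zeta$, or all visible ones are. Summing over $j$, we conclude that
$$|\hat G(u)-u|\le CJ\zeta\qquad\text{or}\qquad\hat G(u)\le CJ\zeta. \tag{16}$$

Take $u=\hat U(t)$. Then $t\le\hat G(u)\le t+\hat S(u)^{1/2}$ and $J\zeta\le Ct\hat\sigma_t/\sqrt{\log N}$. If $\hat\sigma_t\le2$ and $n$ is large, the second alternative in (16) is impossible, and so
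$$|\hat U(t)/t-1|\le C\hat\sigma_t/\sqrt{\log N}.$$
For $t\in\hat T$ this applies to both $t$ and $t/2$, because $\hat\sigma_{t/2}\le2\hat\sigma_t$. By (1), for $n$ large,
$$|\hat\gamma(t)-\gamma|\le\hat\sigma_t+C_2t^\kappa\qquad\text{for all }t\in\hat T. \tag{17}$$

*Step 3: selection.* Let $t\in\hat T$. By (17), $\hat b_t\le2C_2t^\kappa$, so $\hat b_{\hat t}+\hat\sigma_{\hat t}\le\hat\sigma_t+2C_2t^\kappa$. If $\hat t\le t$, apply (17) at $\hat t$. If $\hat t>t$, use $|\hat\gamma(\hat t)-\hat\gamma(t)|\le\hat b_{\hat t}+\hat\sigma_{\hat t}+\hat\sigma_t$ and apply (17) at $t$. In both cases
$$|\hat\gamma(\hat t)-\gamma|\le3\hat\sigma_t+3C_2t^\kappa. \tag{18}$$

*Step 4: conclusion.* Let $t$ be the dyadic level in $(t_*/4,t_*/2]$. By (10), $\hat G(t_*)\ge t_*/2$ except with probability $C\varepsilon\log n\le C/M$. On that event $\hat U(t)\le t_*$, so
$$\hat\sigma_t\le4(\log^2N)\,\hat S(t_*)^{1/2}/t_*.$$
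By (10) and Markov's inequality, $\hat\sigma_t\le(M/6)\varepsilon\log^3n\le1$ except with probability $C/M$. Then $t\in\hat T$, and (18) is at most $M\varepsilon\log^3n$ for $n$ large. Since $M\le N$ by (5), the exceptional probability $C/N$ of Step 1 is also at most $C/M$. $\Box$

**Proof of Proposition 3.1** Put $t_0=n^{-3/4}$, $\delta=c_*n^{-1/4}=c_*t_0^{1/3}$ and $\eta=t_0\delta/(1+\delta)\le c_*/n$. Write Lebesgue measure on $(0,1)$ as $\mu+\mu'$, where
$$\mu'(dw)=\{1-(w/t_0)^\delta\}1\{w<t_0\}\,dw$$
has mass $\eta$. We construct the law of $(W,V)$ from two parts, and put $X=W^{-\gamma_+}$ and $Y=1/V$.

The first part has mass $1-\eta$ and is the same under both hypotheses. It couples $\mu$ monotonically with the measure $(1-2\eta1\{v>1/2\})\,dv$ on $(0,1)$. The second part has mass $\eta$. In it, $V$ is uniform on $(1/2,1)$ and independent of $W$. The law of $W$ in this part is $\mu'/\eta$ under $F^0$ and uniform on $(1,2)$ under $F^1$.

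Under $F^0$, $W$ is uniform, so $F^0\in\mathcal G(1,D_{\max})$ with index $\gamma_+$.

Under $F^1$ we have $U=V$ on $\{U\le1/2\}$, so (3) holds with $D_{\min}$. Moreover, $\mathbb P(W\le w)$ equals $w(w/t_0)^\delta/(1+\delta)$ for $w\le t_0$ and $w-\eta$ for $t_0\le w\le1$. On the latter range the logarithms of these two expressions differ by at most
$$C\delta(1+\log(w/t_0))\le Cc_*w^{1/3}.$$
Hence, for small $c_*$, $F^1\in\mathcal G(1/3,D_{\min})$ with index $\gamma_+/(1+\delta)$.

Finally $h\le2\eta$, so $H\le2c_*$, and Lemma 6.1 applies. $\Box$

**Proof of Corollary 5.1** For $n$ large we have $t_*\ge4/N$, so $p\le t_*/4$. The upper bound now follows from (12) and from (1) at $p$.

For the lower bounds apply Lemma 6.1 with $\vartheta=\log Q(p)$. For the pair in the proof of Theorem 3.1, the inequality $c_1\ge\frac32(t_0/2)^\delta$ gives
$$\log Q^1(p)-\log Q^0(p)\ge\gamma_-\delta\log\{3t_0/(4p)\}.$$
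For the passive pair in the proof of Theorem 2.1, this difference is at least $\gamma_-\delta\log(t_0/p)$. In both cases $t_0\ge cN^{-1/(1+2\kappa)}\ge cp^{1/(1+2\kappa)}$. So the difference is at least $c\delta\log(1/p)$ for $n$ large. $\Box$
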